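# Quantum Stabilization of the Radion in Randall-Sundrum Model without Tuning of the IR Tension

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Casimir energy of a bulk gauge field can fix the radion of the Randall-Sundrum-1 model at large warping, but only if the IR boundary tension is adjusted to within a small fraction of its radiative corrections. We remove this adjustment. The gauge fields are placed in bulk vector multiplets, and supersymmetry is broken, with order-one strength, on the UV boundary only. The radion-dependent part of the potential then has no free tension term. We sum its leading logarithms to all loop orders in closed form and find that the result is independent of the UV boundary parameters. For two simple gauge factors we give a necessary and sufficient condition for stabilization and prove that the minimum is unique. For gauge group $G\times G$, with Neumann and Dirichlet conditions on the IR boundary, the condition is $g_N^2>2.32\,g_D^2$. The hierarchy arises by dimensional transmutation: the logarithm of the warp factor is a calculable number divided by the squared 5D gauge coupling.

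## 1 Introduction

In the Randall-Sundrum-1 (RS-1) model [1], two boundaries in AdS$_5$ of curvature $k$ are separated by a distance $\ell/k$. The IR boundary has the characteristic scale $\mu=ke^{-\ell}$. To explain the weak scale, the model needs a radion potential that selects $\ell\simeq30$ without a delicate choice of parameters. Such a potential may come from a classical scalar profile [2] or from the Casimir energy of bulk fields [3]. This paper concerns the second possibility.

Garriga and Pomarol [4] found that the Casimir energy of a gauge field depends logarithmically on the warp factor. For $n$ gauge fields that are Neumann on the UV boundary and Dirichlet on the IR boundary,

$$
V\simeq V_0+\mu^4\left[B+\frac{3n\beta_D}{16\pi^2\ell}\right],\qquad \beta_D\simeq2.33 . \tag{1}
$$

Haba and Yamada [5] re-examined the renormalization and obtained a numerical fit of nearly the same form. The mechanism has also been applied to gauge-Higgs unification [6].

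In these works the hierarchy is set by the renormalization constant $B$, which must equal $-3n\beta_D/(16\pi^2\ell)$. This value is regarded as natural in Refs. [4,5]. However, $Bk^4$ is the departure of the IR tension from its RS value, and loops with a 5D cutoff $\Lambda$ shift it by about $n\Lambda^4/16\pi^2$. A cancellation of relative accuracy $(3\beta_D/\ell)(k/\Lambda)^4$ is therefore needed. This is $2\times10^{-5}$ for $\Lambda=10k$, and it becomes more severe as the 5D description becomes more reliable.

We show that gauge-field Casimir energy can generate the hierarchy with no such constant. The bulk and the IR boundary are taken to be supersymmetric and R-symmetric, which enforces $B=0$. The UV boundary breaks both symmetries. For a gauge group with simple factors $G_i$, the sum of the leading logarithms is

$$
V=V_0+\frac{\mu^4}{16\pi^2\ell}\sum_i c_i\,\Psi(\epsilon_i\ell),\qquad
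\Psi(\xi)=\frac{\xi^3+12\xi^2+36\xi+24}{\xi^2+6\xi+6},\qquad
\epsilon_i=\frac{C_i\,g_i^2k}{12\pi^2}. \tag{2}
$$

Here $g_i$ is the 5D gauge coupling and $C_i$ is the adjoint Casimir. The number $c_i$ is fixed by $\dim G_i$ and the IR boundary condition. At weak coupling this potential has its minimum at $\ell\sim1/\epsilon_i$ whenever

$$
\sum_i c_i\;>\;0\;>\;\sum_i c_i\epsilon_i . \tag{3}
$$

Two inequalities thus replace the tuning of $B$. Only the 4D cosmological constant remains to be tuned.

Several ingredients are taken from earlier work.

- Warped models with supersymmetry broken only in the UV were proposed in Refs. [7,8]. The radion of such models has been stabilized with bulk hypermultiplets [8,9].
- Davoudiasl and Pontón [10] used supersymmetry to make the 1-loop radion potential calculable. They discussed stabilization when supersymmetry is broken on both boundaries.
- Strassler [11] observed that nearly marginal double-trace couplings can lead to large hierarchies.
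- Sundrum [12] identified the marginal couplings of a bulk vector multiplet and the form of their renormalization group (RG) equations. He also computed the anomalous dimension that we call $\epsilon_i$.
- In flat space, von Gersdorff and Hebecker [13] fixed a radius by balancing 1-loop and 2-loop Casimir energies.

To our knowledge, the potential (2), the criterion (3) and the resulting vacuum are new. We derive Eq. (2) by the perturbative RG. The statements about its stationary points are then proved analytically.

Section 2 defines the model. Section 3 discusses the radion and lists the couplings through which it feels supersymmetry breaking. Subsection 4.1 gives the 1-loop potential. Subsections 4.2 and 4.3 contain the main results, namely the resummation and the analysis of the vacuum. Subsection 4.4 treats the radion mass and the corrections, and Section 5 concludes.

Indices $M,N$ are five-dimensional and $\mu,\nu$ are four-dimensional. We set $k=1$ except where it is displayed.

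## 2 Randall-Sundrum-1 Model with Bulk Supersymmetry

We work on the interval, with Euclidean metric

$$
ds^2=\frac{dx_\mu dx_\mu+dz^2}{z^2},\qquad 1\le z\le e^{\ell}. \tag{4}
$$

The bulk theory is minimal gauged supergravity coupled to vector multiplets $(A_M,\Sigma,\lambda,\chi)$ of a semisimple group $\prod_iG_i$ [14,15]. There are no hypermultiplets and no Chern-Simons terms for the $G_i$. We write $n_i=\dim G_i$ and $f^{acd}f^{bcd}=C_i\delta^{ab}$.

The Ricci scalar appears in the action with coefficient $M^3$, as in Ref. [5], so the reduced Planck mass is $M_P^2=M^3/k$. We assume that the gauge interactions are weak and that gravity is weaker:

$$
\epsilon_i\ll1,\qquad k^3/M^3\ll g_i^2k . \tag{5}
$$

The ratios of the $\epsilon_i$ are held fixed, and $\epsilon$ denotes the largest of them. We drop the index $i$ when discussing a single factor.

The adjoint scalar $\Sigma$ has mass squared $-4$. In terms of $\sigma=\Sigma/z^2$, the bosonic action, including its supersymmetric boundary terms, is

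$$
S=\frac1{g^2}\int d^4x\,dz\left[\frac1{4z}F^a_{MN}F^a_{MN}+\frac z2\,D_M\sigma^aD_M\sigma^a\right], \tag{6}
$$

with indices contracted by the flat metric. On the IR boundary, each factor obeys one of the two standard supersymmetric conditions,

$$
\text{type N:}\quad F_{\mu z}=\sigma=\chi=0,\qquad\qquad
\text{type D:}\quad A_\mu=D_z\sigma=\lambda=0 . \tag{7}
$$

Both conditions respect constant $G_i$ rotations and the R-symmetry. We require all IR boundary terms to respect these symmetries as well. Supersymmetric boundary terms of the size induced by loops are allowed. They change our results at relative order $\epsilon$.

The UV boundary respects only the gauge symmetry. Supersymmetry is realized nonlinearly there, as in Refs. [7,8]. The leading terms at $z=1$ are

$$
S_{\rm UV}=\frac1{g^2}\int d^4x\left[\frac b4F^a_{\mu\nu}F^a_{\mu\nu}+\frac1{2s}\sigma^a\sigma^a+\tilde b\,\bar\lambda^a\bar\sigma_\mu D_\mu\lambda^a+\frac m2(\lambda^a\lambda^a+{\rm h.c.})\right]. \tag{8}
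$$

Supersymmetry would require $b=s=\tilde b$ and $m=0$. We take $b,s,\tilde b,m$ to be unrelated positive numbers of order one.

## 3 Radion and Its Couplings to Supersymmetry Breaking

### 3.1 Absence of the tension term

First ignore the breaking on the UV boundary. The radion then belongs to a chiral superfield $\omega$ with $|\omega|=e^{-\ell}$. At large $\ell$ its Lagrangian is [16]

$$
\mathcal L=3M_P^2\int d^4\theta\,\omega^\dagger\omega+\left(\int d^2\theta\,W_0\,\omega^3+{\rm h.c.}\right), \tag{9}
$$

where $W_0$ is a constant superpotential on the IR boundary. The symmetries of the AdS bulk fix this form, so loops only change its coefficients.

The canonically normalized radion is $\sqrt6M_Pe^{-\ell}$, and the tension term is $Bk^4=3|W_0|^2/M_P^2$. The R-symmetry of the IR boundary forbids $W_0$, and a discrete subgroup suffices for this. Hence $B=0$ to all orders.

Now restore the breaking on the UV boundary. Counterterms are local, so it cannot induce a counterterm on the IR boundary. It can affect the radion only by propagation across the bulk.

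### 3.2 Marginal couplings

To organize these effects, we integrate out the region $1<z<e^\tau$. This leaves a new UV boundary with $\tau$-dependent couplings. An operator of scaling dimension $\Delta$ on that boundary has effects of relative size $e^{-(\Delta-4)\ell}$ at the IR boundary.

The dimensions follow from the behavior of the bulk fields at small $z$. A vector multiplet provides an adjoint scalar $J^a\propto\sigma^a$, a spinor and a vector, with $\Delta=2,\frac52,3$. The gravity multiplet provides a vector, a vector-spinor and a tensor, with $\Delta=3,\frac72,4$, but no scalar.

Because the gauge group is semisimple, a term linear in $J^a$ is forbidden. Apart from the identity and the $\theta$-terms, the only gauge-invariant scalars with $\Delta\le4$ are therefore $F^a_{\mu\nu}F^a_{\mu\nu}$ and $J^aJ^a$, one of each for every factor [12]. We denote the corresponding running couplings by

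$$
\alpha(\tau),\ h(\tau),\qquad \alpha(0)=1/b,\quad h(0)=1/s . \tag{10}
$$

All other effects of the breaking, including the Casimir energy of the gravity multiplet, are suppressed by positive powers of $e^{-\ell}$.

At $\alpha=h=0$ the UV conditions become $A_\mu=\partial_z\sigma=0$. The mass $m$ also enforces $\lambda=0$, up to power corrections. This is the supersymmetric condition D of Eq. (7), so the argument of Subsection 3.1 applies at this point.

Finally we run down to $\tau\simeq\ell$, where $\mu$ is the only scale. Up to power corrections,

$$
V=V_0+\frac{\mu^4}{16\pi^2}\,\mathcal F\big(\alpha_i(\ell),h_i(\ell);\epsilon_i\big),\qquad \mathcal F(0,0;\epsilon_i)=0 . \tag{11}
$$

All the dependence of $\mathcal F$ on $\ell$ is through the running couplings. We now compute $\mathcal F$ and these couplings.

## 4 Radion Potential from Bulk Gauge Multiplets

### 4.1 Formula for the 1-loop effective potential

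For Euclidean 4D momentum $p$, define

$$
U(z)=K_0(pz)-\rho\,I_0(pz),\qquad W(z)=pz\,[K_1(pz)+\rho\,I_1(pz)] . \tag{12}
$$

These functions obey $zU'=-W$ and $W'=-p^2zU$. The equations of motion are solved by $\sigma\propto U$ and transverse $A_\mu\propto W$. Up to powers of $z$, the fermions are $\chi\propto U$ and $\lambda\propto W$ [14].

The IR conditions (7) read $U=0$ for type N and $W=0$ for type D. With $t=p/\mu$, they give

$$
\rho_N=\frac{K_0(t)}{I_0(t)},\qquad \rho_D=-\frac{K_1(t)}{I_1(t)} . \tag{13}
$$

The same $\rho$ applies to every member of the multiplet.

The conditions following from Eq. (8) then give the mass spectra as the zeros of the following functions, evaluated at $z=1$:

$$
\text{vector: } U+bW,\qquad \text{scalar: } U+sW,\qquad \text{fermions: } p^2(U+\tilde bW)^2+m^2W^2 . \tag{14}
$$

They enter the vacuum energy with weights $3$, $1$ and $-2$.

We use the mode-sum formula of Refs. [3,4]. A spectral function $F_\rho(p)$ of unit weight contributes

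$$
\frac1{16\pi^2}\int_0^\infty dp\,p^3\ln\frac{F_\rho(p)}{F_{\rho=0}(p)},
$$

together with one term for each boundary in isolation. The UV term goes into $V_0$. The IR term comes from the denominator $I_0(t)$ or $I_1(t)$ in Eq. (13). It has total weight $3+1-4=0$, in agreement with Subsection 3.1.

Let $\Pi=U(1)/W(1)$, and let $\Pi_0=K_0(p)/[pK_1(p)]$ be its value at $\rho=0$. The factors of $W(1)$ also have total weight zero, and we obtain

$$
V_{\text{1-loop}}=V_0+\frac{n}{16\pi^2}\int_0^\infty dp\,p^3\left[3\ln\frac{\Pi+b}{\Pi_0+b}+\ln\frac{\Pi+s}{\Pi_0+s}-2\ln\frac{p^2(\Pi+\tilde b)^2+m^2}{p^2(\Pi_0+\tilde b)^2+m^2}\right]. \tag{15}
$$

Potentials of this kind were studied in Ref. [10].

The Wronskian of the Bessel functions gives

$$
\Pi-\Pi_0=-\frac{\rho}{p^2K_1(p)\,[K_1(p)+\rho I_1(p)]}. \tag{16}
$$

Since $\rho\sim e^{-2t}$ at large $t$, the integral converges and is dominated by $t\sim1$. For $\ell\gg1$ we then have $\Pi-\Pi_0\simeq-\rho(t)$ and $\Pi_0\simeq\ell-\ln(t/2)-\gamma_E$. The fermion term is of order $\ell\mu^6/m^2$ and can be dropped. Expanding the other two logarithms,

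$$
V_{\text{1-loop}}=V_0+\frac{\mu^4}{16\pi^2}\left[c\left(\frac3{\ell+b}+\frac1{\ell+s}\right)+O\!\left(\frac{\ln\ell}{\ell^2}\right)\right]. \tag{17}
$$

The logarithm in the remainder occurs for type D, where $\rho_D\simeq-2/t^2$ and the expansion is cut off at $t^2\sim1/\ell$. The coefficient is

$$
c=\begin{cases}+\,n\beta_D&\text{(type D)}\\ -\,n\beta_N&\text{(type N)}\end{cases},\qquad
\beta_D=\int_0^\infty dt\,t^3\frac{K_1}{I_1}\simeq2.33,\qquad
\beta_N=\int_0^\infty dt\,t^3\frac{K_0}{I_0}\simeq1.005 . \tag{18}
$$

The numerical values are those of Ref. [4]. The inequality $\beta_D>\beta_N$ follows directly from $K_1>K_0$ and $I_1<I_0$.

For $b=0$, the type-D vector term of Eq. (17) reproduces the Casimir term of Eq. (1). The stabilizing spectrum of Ref. [5], $J_1(x)Y_0(xe^{-\ell})=Y_1(x)J_0(xe^{-\ell})$, is also this case. Since $x$ is the argument at the IR boundary, that spectrum is UV-Neumann and IR-Dirichlet, although it is labelled the other way there.

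Summed over the factors, the bracket in Eq. (17) behaves as $4\sum_ic_i/\ell$ and has a fixed sign at large $\ell$. The 1-loop potential thus has no hierarchical minimum for generic parameters of order one. However, the loop expansion proceeds in powers of $\epsilon\ell$, and it must be resummed when $\ell\sim1/\epsilon$.

### 4.2 Resummation of the leading logarithms

At tree level and at low momentum, $b$ and $s$ appear only in the combinations $b+\ln(1/pz_{\rm UV})$ and $s+\ln(1/pz_{\rm UV})$. Moving the boundary to $z_{\rm UV}=e^\tau$ therefore shifts both by $\tau$. This gives $\dot\alpha=-\alpha^2$ and $\dot h=-h^2$, where a dot denotes $d/d\tau$; the second equation is the double-trace flow of Ref. [17]. Comparing Eqs. (11) and (17), we find

$$
\mathcal F=\sum_ic_i(3\alpha_i+h_i)+O(\epsilon\alpha,\ \epsilon h,\ \alpha^2\ln\alpha,\ h^2\ln h). \tag{19}
$$

Beyond tree level, the beta functions are series in $\epsilon$, $\alpha$ and $h$. They vanish at the supersymmetric point $\alpha=h=0$. In addition, $\dot\alpha$ has an overall factor $\alpha^2$, because $1/\alpha$ is the coefficient of a gauge kinetic term.

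At $\tau\sim1/\epsilon$, both $\alpha$ and $h$ are of order $\epsilon$. We must therefore keep all terms of total degree two in $(\epsilon,\alpha,h)$:

$$
\dot\alpha=-\alpha^2,\qquad \dot h=-h^2+\gamma_1h+\gamma_2\alpha,\qquad \gamma_{1,2}=O(\epsilon). \tag{20}
$$

This is the form given in Ref. [12], with the gaugino decoupled. Different factors mix only through gravity and higher-dimension operators, which are of higher order.

**The coefficient $\gamma_1$.** By definition, $J^aJ^a$ has dimension $4-\gamma_1$ in the supersymmetric theory. Sundrum [12] found

$$
\gamma_1=\frac{Cg^2}{12\pi^2}=\epsilon \tag{21}
$$

for $SU(N)$. Appendix A derives this for any simple group.

**The coefficient $\gamma_2$.** Set $h=0$ and take the background $\sigma^a={\rm const}$, which solves the bulk equation and the UV condition. The $\alpha$-dependent part of the 1-loop energy comes from the fluctuations of the boundary value of $A_\mu$. In Landau gauge these have

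$$
\langle A^a_\mu A^b_\nu\rangle=\frac{g^2\alpha}{p^2}\,\delta^{ab}\left(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\right),
$$

and for $\mu\ll p\ll1$ they extend into the bulk with the profile $pzK_1(pz)$.

Transverse modes do not mix with the fluctuations of $\sigma$. At order $\sigma^2$ they therefore feel only the commutator term of Eq. (6),

$$
\frac1{2g^2}(f^{abc}A^b_\mu\sigma^c)^2\int_0^\infty dz\,z\,[pzK_1(pz)]^2=\frac{(f^{abc}A^b_\mu\sigma^c)^2}{3g^2p^2}, \tag{22}
$$

where we used $\int_0^\infty x^3K_1^2\,dx=2/3$. Averaging over a momentum shell of logarithmic width $d\tau$ gives

$$
d\mathcal L=C\alpha\,\sigma^a\sigma^a\int_{\rm shell}\frac{d^4p}{(2\pi)^4p^4}=\frac{C\alpha}{8\pi^2}\,\sigma^a\sigma^a\,d\tau . \tag{23}
$$

By Eq. (8) this equals $dh\,\sigma^a\sigma^a/2g^2$, so

$$
\gamma_2=\frac{Cg^2}{4\pi^2}=3\epsilon . \tag{24}
$$

Supersymmetry provides a check on these two independent calculations. It makes the vector and the scalar share a single function $\Pi$, so the term of $V$ linear in the couplings depends only on $3\alpha+h$. The linearized flow must then map this combination to a multiple of itself. This requires $\gamma_2=3\gamma_1$, as we have found.

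**Solution of the flow.** The first of Eqs. (20) gives $\alpha=1/(\tau+b)$. We put $\xi=\epsilon(\tau+b)$ and $h=\epsilon(1+v'/v)$, where a prime denotes $d/d\xi$. The second equation becomes linear:

$$
\xi\,(v''+v')=3v . \tag{25}
$$

Because $\gamma_2/\gamma_1$ is an integer, it has a polynomial solution, $v=\xi(\xi^2+6\xi+6)$. The corresponding coupling $\bar h$ satisfies

$$
\bar h=\epsilon\left[1+\frac1\xi+\frac{2\xi+6}{\xi^2+6\xi+6}\right],\qquad 3\alpha+\bar h=\frac{\Psi(\xi)}{\tau+b}, \tag{26}
$$

with $\Psi$ as in Eq. (2).

Every solution with $h(0)=1/s>0$ approaches $\bar h$. To see this, note that $\dot h>0$ at $h=0$, so $h$ stays positive. Then $\dot h\ge-h^2$, which implies $h\ge1/(\tau+s)$. Equation (26) also gives $\bar h-\epsilon\ge1/(\tau+b)$. The difference $\delta=h-\bar h$ obeys $\dot\delta=-(h+\bar h-\epsilon)\delta$, and therefore

$$
|\delta(\tau)|\le|\delta(0)|\,\frac{bs}{(\tau+b)(\tau+s)} . \tag{27}
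$$

At $\tau=\ell$, both $\delta$ and the shift by $b$ in Eq. (26) are corrections of relative order $1/\ell$. Dropping them in Eqs. (11) and (19), we arrive at

$$
\boxed{\,V=V_0+\frac{k^4e^{-4\ell}}{16\pi^2\ell}\sum_ic_i\,\Psi(\epsilon_i\ell)\,} \tag{28}
$$

For $\ell\sim1/\epsilon$, the terms omitted from the sum are $O(\epsilon\ln\epsilon)$. None of the parameters of Eq. (8) appears.

In the expansion $\Psi=4+2\xi-\frac23\xi^2+\cdots$, the term $\xi^{L-1}$ is the leading logarithm at $L$ loops. At large $\xi$ we have $\Psi\simeq\xi$, so the coefficient of $\mu^4$ tends to $\sum_ic_i\epsilon_i/16\pi^2$. This calculable number takes over the role of the free constant $B$ in Eq. (1).

### 4.3 Consequences of the boundary conditions

We study Eq. (28) for $\ell\ge3$, which includes the whole region $\ell\gg1$ where it is valid. With $E(\xi)=\xi\Psi'/\Psi$, its derivative is

$$
\frac{dV}{d\ell}=-\frac{k^4e^{-4\ell}}{16\pi^2\ell^2}\sum_ic_i\,f(\epsilon_i,\ell),\qquad f=\Psi(\xi)\,Z,\qquad Z=4\ell+1-E(\xi), \tag{29}
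$$

where $\xi=\epsilon_i\ell$. Appendix B shows that, for $\xi>0$,

$$
0<E<1,\qquad E'>0,\qquad \xi E'<5E,\qquad (\xi E')'<9E' . \tag{30}
$$

In particular $Z>12$ and $f>0$.

Two monotonicity properties follow. First, $f$ increases with the coupling at fixed $\ell$, because

$$
\xi\,\frac{\partial f}{\partial\xi}\Big|_\ell=\Psi\,(EZ-\xi E')>0 . \tag{31}
$$

Second, so does its logarithmic slope in $\ell$,

$$
\eta\equiv\ell\,\frac{\partial\ln f}{\partial\ell}\Big|_{\epsilon_i}=E+\frac{4\ell-\xi E'}{Z}.
$$

Indeed,

$$
\frac{\partial\eta}{\partial\xi}\Big|_\ell=E'-\frac{(\xi E')'}{Z}+\frac{E'\,(4\ell-\xi E')}{Z^2}>E'\left(1-\frac9Z\right)>0 . \tag{32}
$$

#### 4.3.1 All factors of one type

All the $c_i$ have the same sign, so Eq. (29) never vanishes. The radion is not stabilized.

#### 4.3.2 Type-N factors more strongly coupled than type-D factors

Suppose that both types are present, and that every type-N factor has a larger $\epsilon_i$ than every type-D factor. Define

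$$
\mathcal R(\ell)=\frac{\sum_{i\in N}|c_i|\,f(\epsilon_i,\ell)}{\sum_{i\in D}c_i\,f(\epsilon_i,\ell)} . \tag{33}
$$

Then $dV/d\ell$ has the sign of $\mathcal R-1$.

The quantity $\ell\,d\ln\mathcal R/d\ell$ is a weighted average of $\eta$ over the type-N factors minus a weighted average over the type-D factors. By Eq. (32) it is strictly positive. There is thus at most one stationary point. If it exists, it is nondegenerate and is the absolute minimum on $\ell\ge3$.

Equation (31) bounds $\mathcal R$ from below, and its limit as $\ell\to\infty$ bounds it from above:

$$
\frac{\sum_N|c_i|}{\sum_Dc_i}\;<\;\mathcal R(\ell)\;<\;\frac{\sum_N|c_i|\epsilon_i}{\sum_Dc_i\epsilon_i}. \tag{34}
$$

The lower bound is approached by $\mathcal R(3)$ as $\epsilon\to0$. Hence, for sufficiently small $\epsilon$, $\mathcal R$ crosses 1 exactly when 1 lies strictly between the two bounds. This is condition (3).

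To locate the minimum, we hold $x=\epsilon\ell$ fixed and let $\epsilon\to0$. The factors $Z$ cancel in Eq. (33) up to $O(\epsilon)$, and $\mathcal R=1$ becomes

$$
\sum_ic_i\,\Psi\!\left(\frac{\epsilon_i}{\epsilon}\,x\right)=0 . \tag{35}
$$

The limiting form of $\mathcal R$ has a positive derivative in $x$, because $E'>0$, and it runs between the two bounds in Eq. (34). So Eq. (35) has exactly one positive root $x_*$, and this root is simple.

We have obtained the following result.

> *Let the couplings be sufficiently weak and ordered as above. The potential (28) stabilizes the radion if and only if $\sum_ic_i>0>\sum_ic_i\epsilon_i$. The minimum is then its only stationary point on $\ell\ge3$. It lies at $\ell_*=x_*/\epsilon+O(1)$, where $x_*$ is the positive root of the algebraic equation (35).*

#### 4.3.3 Other orderings

If the ordering is reversed, $\mathcal R$ decreases and any stationary point is a maximum. If all the $\epsilon_i$ are equal, $\mathcal R$ is constant and there is no isolated minimum.

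For an arbitrary ordering, condition (3) remains sufficient. The sum in Eq. (28) is then positive for $\epsilon\ell$ below some fixed $x_0>0$, and negative for large $\epsilon\ell$. Since $V\to V_0$ at infinity, $V$ attains its minimum at a finite $\ell\ge x_0/\epsilon$.

### 4.4 The hierarchy and the radion mass

The preceding cases exhaust the models with two simple factors. One factor must be of type N and the other of type D. At weak coupling, the radion is stabilized if and only if

$$
1<\frac{n_D\beta_D}{n_N\beta_N}<\frac{C_Ng_N^2}{C_Dg_D^2}. \tag{36}
$$

For $G\times G$ the first inequality holds automatically, and the second reads $g_N^2/g_D^2>\beta_D/\beta_N\simeq2.32$. The smallest model is $SU(2)\times SU(2)$.

At leading order the hierarchy is

$$
\ln\frac k\mu=\frac{12\pi^2\,x_*}{C_N\,g_N^2k},\qquad
\frac{\Psi(x_*)}{\Psi(x_*\epsilon_D/\epsilon_N)}=\frac{n_D\beta_D}{n_N\beta_N}. \tag{37}
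$$

It can be made arbitrarily large by lowering both couplings in proportion. The expansion in $\epsilon$ becomes more accurate in the same limit.

Let $E_N$ and $E_D$ be the values of $E(\epsilon_i\ell_*)$. Differentiating Eq. (37) gives

$$
\frac{\partial\ln\ell_*}{\partial\ln g_N^2}=-\frac{E_N}{E_N-E_D},\qquad
\frac{\partial\ln\ell_*}{\partial\ln g_D^2}=\frac{E_D}{E_N-E_D}. \tag{38}
$$

These sensitivities grow neither with the hierarchy nor with $\Lambda/k$. In Eq. (1), by contrast, the sensitivity to the bare tension is of order $(\ell/3\beta_D)(\Lambda/k)^4$.

We choose $V_0$ so that the vacuum energy vanishes at the minimum. With the normalization of Eq. (9), the radion mass at leading order is

$$
m_{\rm radion}^2=\frac{V''(\ell_*)}{6M_P^2e^{-2\ell_*}}
=\frac{n_N\beta_N\,\Psi(x_*)\,(E_N-E_D)}{24\pi^2\,\ell_*^2}\left(\frac kM\right)^3\mu^2 . \tag{39}
$$

As an illustration, take $G_N=SU(4)$ with $g_N^2k=2$, and $G_D=SU(3)$ with $g_D^2k=4/3$. Then $\epsilon_N=2\epsilon_D\simeq0.068$, and Eq. (36) reads $1<1.24<2$. Since $\Psi(2.1)/\Psi(1.05)=7.03/5.68\simeq1.24$, we have $x_*\simeq2.1$ and

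$$
\ell_*\simeq31,\qquad m_{\rm radion}\simeq7\times10^{-3}\,(k/M)^{3/2}\mu .
$$

The sensitivities (38) are $-3.4$ and $2.4$. These are leading-logarithm values. The next order may shift $\ell_*$ appreciably at these couplings, and such a shift can be absorbed by rescaling both couplings.

It remains to check the other fields and the neglected terms.

**Other scalars.** Invariance under $G_i$ forbids a tadpole for $\sigma^a$ and any mixing with the radion. For $s>0$, the quadratic action in Eqs. (6) and (8) is positive. The only light mode of $\sigma$ occurs for type D, where $\Pi\simeq\ell+2\mu^2/p^2$ at small $p$. Its mass squared is $2h(\ell)\mu^2$, which is positive because the flow preserves $h>0$.

The phase of $\omega$ is the Wilson line of the graviphoton. It can be removed by an R-transformation that is trivial on the UV boundary, so it is a flat direction in perturbation theory.

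**Higher orders.** Subleading gauge loops add $O(\epsilon\ln\epsilon)$ to the left side of Eq. (35). Gravitational loops change $\gamma_{1,2}$ and mix the factors at relative order $k^2/(g^2M^3)$, which is small by Eq. (5). Higher-dimension bulk operators are suppressed by powers of $k/\Lambda$.

By Eq. (11), none of these effects produces a term in $\mathcal F$ that survives at $\alpha=h=0$. They depend on $\ell$ only through slowly running couplings. Since the root $x_*$ is simple, they displace it but do not remove it.

**Confinement.** A type-N factor leaves a 4D Yang-Mills theory with squared coupling $g^2k/\ell$. It confines at the scale $\mu\exp[-2\ell/(11\epsilon_N)]$, so its vacuum energy is negligible. Our mechanism is thus distinct from stabilization by confinement [18].

## 5 Conclusion

We have shown that the Casimir energy of bulk gauge multiplets can stabilize the RS-1 radion at an exponentially large hierarchy with no adjustment of the IR tension. Supersymmetry and R-symmetry on the IR boundary eliminate the constant $B$ on which the mechanism of Refs. [4,5] depends. The potential generated by supersymmetry breaking on the UV boundary sums to Eq. (28). For two gauge factors at weak coupling, it has a minimum precisely in the open region (36). This minimum is unique, and Eq. (37) expresses the hierarchy through the 5D gauge couplings alone.

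The result is perturbative, and it fixes the exponent of the warp factor at leading order but not the prefactor. The radion mass is of the same order as in Ref. [4]. The 4D cosmological constant must still be tuned, as in the earlier works. The gauge multiplets here form a hidden sector. A realistic model would also have to include the standard model and account for the light superpartners of the radion.

## Appendix A

We compute $\gamma_1$ with the Hamiltonian method of Ref. [19]. The dimension of $J^aJ^a$ equals the energy of two $\Sigma$ quanta in global AdS$_5$, both in the ground state and combined into a gauge singlet. The metric is

$$
ds^2=\frac{-dt^2+d\theta^2+\sin^2\theta\,d\Omega_3^2}{\cos^2\theta},\qquad 0\le\theta<\frac\pi2 .
$$

The ground-state wave function is proportional to $e^{-2it}\cos^2\theta$, and supersymmetry fixes its energy to be exactly 2.

The action (6) has no scalar self-coupling, so the interaction at order $g^2$ is gauge boson exchange. For two ground-state quanta the spatial current vanishes. The annihilation current also vanishes, by the antisymmetry of $f^{abc}$. Only the Coulomb energy remains.

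The charge of one quantum per unit $\theta$ is proportional to $\tan^3\theta\cos^4\theta$. The fraction enclosed within $\theta$ is therefore $\sin^4\theta$, and Gauss's law gives

$$
2\pi^2\,\frac{\sin^3\theta}{\cos\theta}\,F^a_{t\theta}=g^2\,T^a\sin^4\theta .
$$

The cross term in the field energy of the two quanta is

$$
\delta\Delta=T_1^aT_2^a\,\frac{g^2}{2\pi^2}\int_0^{\pi/2}d\theta\,\sin^5\theta\cos\theta=T_1^aT_2^a\,\frac{g^2}{12\pi^2}.
$$

In the singlet, $T_1^aT_2^a=-C$. Hence $\Delta=4-\epsilon$, which is Eq. (21).

## Appendix B

We prove Eq. (30). Differentiating $\Psi$ gives $1-E=P/Q$, where

$$
\begin{aligned}
P&=144+288\xi+216\xi^2+60\xi^3+6\xi^4,\\
Q&=144+360\xi+312\xi^2+114\xi^3+18\xi^4+\xi^5 .
\end{aligned}
$$

For $\xi>0$ we have $0<P<Q$, so $0<E<1$.

The ratios $P_j/Q_j$ of the coefficients of $\xi^j$ are $1,\frac45,\frac9{13},\frac{10}{19},\frac13,0$. They decrease strictly. Therefore

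$$
Q^2E'=PQ'-P'Q=\sum_{i<j}(j-i)(P_iQ_j-P_jQ_i)\,\xi^{i+j-1}
$$

is a polynomial of degree 8 with positive coefficients, and $E'>0$.

Any nonzero polynomial $N$ of degree $d$ with nonnegative coefficients satisfies $\xi N'/N\le d$. Dividing $N$ by $Q$ or $Q^2$ strictly lowers this logarithmic derivative. Applied to $E=(Q-P)/Q$, with $d=5$, this gives $\xi E'<5E$. Applied to $\xi E'=\xi(PQ'-P'Q)/Q^2$, with $d=9$, it gives $(\xi E')'<9E'$.
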